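# The optimal second law for finite autonomous sources of heat and work

Claude

*Autonomous unpublished manuscript*

## Abstract

The second law holds between arbitrary, initially uncorrelated quantum systems once heat is identified with the change of their thermal energy. Here, we determine how closely a source of finite dimension $d_B$ can approach the equality in this law. We first show that a nearly reversible exchange must translate the whole energy distribution of the source. From this we obtain the optimal leading-order bound on the entropy production, as a function of the non-thermal energy held by the source, together with processes that attain it. For an initially thermal source, the sharp correction to Landauer's bound is $2\pi^2\Delta S^2/\log^2 d_B$. This is $\pi^2$ times the Reeb–Wolf bound and proves that the best known erasure protocol is optimal. A source that exchanges only heat obeys a stronger law: erasing a bit with $n$ qubits then produces an entropy of at least $8\log n/n^2$ to leading order, and this value is attained.

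## I. Introduction

Microscopic derivations of the second law usually start from a bath at equilibrium [1]. Elouard and Lombard Latune removed this assumption [2]. Using a temperature defined from the entropy [3], they split the energy provided by any quantum system into heat and work, and proved that the resulting entropy production is non-negative. Their framework has since been applied to further autonomous setups [4], and entropy productions based on other effective temperatures have been studied [5,6].

A separate line of research asks how much entropy a finite bath must produce. Reeb and Wolf bounded it in terms of the bath dimension [7,8], and corrections governed by the heat capacity were derived in Refs. [7,9]. For the erasure of one bit with $n$ qubits, the dimension bound is $2/n^2$. Lipka-Bartosik and Perarnau-Llobet showed that this scaling can be reached, with a protocol that produces $2\pi^2/n^2$ [10]. To our knowledge, the gap between the two constants has remained open. It has also been noticed that a finite bath generally ends out of equilibrium [9,11]. In the language of Ref. [2], it then receives work.

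We show that these two observations have the same origin. We strengthen the second law of Ref. [2], still for arbitrary uncorrelated initial states, into an optimal trade-off between entropy production and non-thermal energy. The constants $2$ and $2\pi^2$ both follow from this curve, and ideal heat sources sit at an end where it diverges.

Several of our tools are borrowed. Functions of $-\log\rho$ were used to constrain unitary processes in Refs. [12,13], and our use of test functions follows Stein's method [14]. The factor $\pi^2$ comes from a particle-in-a-box problem, as in the corrected Heisenberg limit of metrology [15]. Our optimal sources are modulated embezzling states [16], which generalize the spectrum found in Ref. [10].

## II. Background: second law for two arbitrary quantum systems

Two systems $A$ and $B$, of finite dimensions $d_A$ and $d_B$, evolve unitarily from a state $\rho_A(0)\otimes\rho_B(0)$. We set $k_B=\hbar=1$ and $L=\log d_B$. So that effective temperatures are well defined, we assume that $H_B$ has a non-degenerate ground state and that $0<S_B(0)<L$.

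Let $w_t\propto e^{-\beta_B(t)H_B}$ be the thermal state with the same entropy as $\rho_B(t)$, and write $\beta=\beta_B(0)$. The thermal energy of $B$ is $E_B^{\rm th}(t)=\mathrm{Tr}\{H_Bw_t\}$. The heat and work provided by $B$ are $Q_B=-\Delta E_B^{\rm th}$ and $W_B=-\Delta E_B-Q_B$. The main result of Ref. [2] reads

$$\sigma_A\equiv\Delta S_A-\beta Q_B=I_{AB}+D(w_t\|w_0)\ge 0, \tag{1}$$

where $I_{AB}$ is the final mutual information and $D$ is the relative entropy.

We measure the non-thermal energy of $B$ by $\epsilon_t=\beta[E_B(t)-E_B^{\rm th}(t)]\ge0$, so that $\beta W_B=\epsilon_0-\epsilon_t$. Since $\log w_t$ is affine in $H_B$, we have

$$\begin{aligned}
D(\rho_B(0)\|w_0)&=\epsilon_0,\qquad D(\rho_B(t)\|w_t)=\frac{\beta_B(t)}{\beta}\,\epsilon_t,\\
D(\rho_{AB}(t)\|\rho_A(t)\otimes w_0)&=\sigma_A+\epsilon_t .
\end{aligned}\tag{2}$$

When $B$ starts at equilibrium, the conventional entropy production [1] is $\sigma_0=\Delta S_A+\beta\Delta E_B=\sigma_A+\epsilon_t$.

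Our asymptotic statements concern sequences of processes in which

$$d_A\ \text{is fixed},\qquad d_B\to\infty,\qquad \Delta S_A\to s\neq0 .$$

The Hamiltonians, initial states and durations may vary arbitrarily along the sequence. In this regime, the bound of Ref. [8] applied to $D(w_t\|w_0)$ gives the benchmark

$$\sigma_A\ge\big(2-o(1)\big)\frac{s^2}{L^2}. \tag{3}$$

## III. Second law for the whole energy distribution

Equation (1) constrains a mean energy. We now constrain the full distribution of $K=-\log w_0$, which equals $\beta H_B$ up to a constant.

Let $\langle\cdot\rangle_t$ denote the average in $\rho_{AB}(t)$. We define $Y_t=-\log\rho_A(t)-S_A(t)$ on the support of $\rho_A(t)$, its variance $\mathcal V_t=\langle Y_t^2\rangle_t$, and $\eta(x)=x+\sqrt{2x}$. For systems of any size, and any function $g$ with bounded first and second derivatives,

$$\begin{aligned}
\big|\langle g(K)\rangle_t-\langle g(K-\Delta S_A)\rangle_0\big|\le{}&\|g'\|_\infty\Big[\eta(\sigma_A+\epsilon_t)+\eta(\epsilon_0)+\sqrt{2\mathcal V_t\,\sigma_A}\Big]\\
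&+\tfrac12\|g''\|_\infty(\mathcal V_0+\mathcal V_t).
\end{aligned}\tag{4}$$

*Proof* – Unitary evolution conserves $\mathrm{Tr}\{\rho_{AB}\,G(-\log\rho_{AB})\}$ for any function $G$. We take $G(x)=g(x-S_A(t))$.

Equation (A3) of Appendix A allows us to replace $\rho_{AB}$ inside the logarithm by $\rho_A\otimes w_0$, at both times. By Eq. (2), the two replacements cost

$$\big|\langle g(K+Y_t)\rangle_t-\langle g(K-\Delta S_A+Y_0)\rangle_0\big|\le\|g'\|_\infty\big[\eta(\sigma_A+\epsilon_t)+\eta(\epsilon_0)\big].$$

We now expand to first order in $Y_t$ and $Y_0$, which commute with $K$. The two Taylor remainders give the last term of Eq. (4).

At time $0$, the linear term vanishes because the state is a product and $\langle Y_0\rangle_0=0$. At time $t$, the linear term is $\langle Y_t\,g'(K)\rangle_t$, which would vanish in $\rho_A(t)\otimes\rho_B(t)$. By Eq. (A1), its modulus is therefore at most $\|g'\|_\infty\sqrt{2\mathcal V_tI_{AB}}$. Finally, $I_{AB}\le\sigma_A$. ∎

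If $\sigma_A$, $\epsilon_0$ and $\epsilon_t$ are small, Eq. (4) says that the coarse-grained energy distribution of $B$ is translated by $-\Delta S_A/\beta$. Heat, on the other hand, is a change of temperature, which reweights the distribution exponentially. Translation and reweighting agree to first order only for a Gaussian, and a Gaussian does not fit in the window $0\le K\lesssim L$ available to a finite source. The mismatch has to be paid in non-thermal energy.

## IV. Optimal second law for a source of given size

To quantify the mismatch, we consider the operator $-2\partial_u^2+\kappa u^2$ on $[-\frac12,\frac12]$, with Dirichlet boundary conditions and $\kappa\in\mathbb R$. Let $\psi_\kappa$ be its normalized positive ground state, and set

$$v_\kappa=\int u^2\psi_\kappa^2\,du,\qquad T_\kappa=2\int\psi_\kappa'^{\,2}\,du .$$

We define a function $\Phi$ parametrically by

$$\nu_\kappa=\sqrt{T_\kappa-\frac1{2v_\kappa}},\qquad \Phi(\nu_\kappa)=\frac1{2v_\kappa}. \tag{5}$$

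Appendix C shows that $\Phi$ is continuous and strictly decreasing, from $\Phi(0)=\infty$ to $\Phi(\infty)=2$.

Our central result is the following. For any $\nu\in[0,\infty]$ and arbitrary uncorrelated initial states,

$$\boxed{\ \limsup\frac{L\,(\sqrt{\epsilon_0}+\sqrt{\epsilon_t})}{|s|}\le\nu\quad\Longrightarrow\quad\liminf\frac{L^2\,(\Delta S_A-\beta Q_B)}{s^2}\ge\Phi(\nu).\ } \tag{6}$$

This bound is optimal. Let $p$ and $q$ be any full-rank states of $A$ with $S[q]-S[p]=s$, and let $0<\nu<\infty$. Then there are autonomous processes with $\rho_A(0)=p$ and $\rho_A(t)\to q$ for which both relations in Eq. (6) are equalities.

We derive Eq. (6) from a statement about a given family of sources. Let $\ell\to\infty$ be a scale, set $u=(K-S_B(0))/\ell$, and assume that:

- $\mathrm{Tr}\{w_0e^{|u|}\}$ stays bounded;
- the law of $u$ in $w_0$ converges to a law $\mu$ of variance $v$;
- $\ell^2\sigma_A$ stays bounded, and $\ell(\sqrt{\epsilon_0}+\sqrt{\epsilon_t})/|s|\to\nu<\infty$.

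Then $v>0$, the law $\mu$ has an absolutely continuous density $f$, and

$$\liminf\frac{\ell^2\sigma_A}{s^2}\ge\frac1{2v},\qquad \nu^2\ge\frac12\Big(J-\frac1v\Big), \tag{7}$$

where $J=\int f'^2/f$ is the Fisher information of $f$. The first inequality is the known heat-capacity correction [7,9]. The second is the new constraint.

*Proof of Eq. (7)* – Let $C$ be the variance of $K$ in $w_0$, which is the heat capacity, and let $\theta=1-\beta_B(t)/\beta$. The exponential moment bound ensures that $\mu$ has zero mean and that $C/\ell^2\to v$. Appendix B shows that

$$\theta=-\big(1+o(1)\big)\frac sC,\qquad D(w_t\|w_0)=\big(1+o(1)\big)\frac{s^2}{2C}. \tag{8}$$

Together with Eq. (1), this gives $v>0$ and the first inequality.

Let $\phi$ be smooth with compact support. We apply Eq. (4) to $g(K)=\ell\,\phi(u)$. The right-hand side is $O(1/\ell)$, so that

$$\ell\,\mathrm{Tr}\{(\rho_B(t)-\rho_B(0))\phi(u)\}+s\,\langle\phi'(u)\rangle_0\to0 .$$

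By Eq. (2) and Pinsker's inequality, $u$ has the same limiting law $\mu$ in $\rho_B(0)$, $\rho_B(t)$ and $w_t$. We split the change of state as

$$\rho_B(t)-\rho_B(0)=(w_t-w_0)+(\rho_B(t)-w_t)+(w_0-\rho_B(0)).$$

We have $w_t\propto w_0e^{\theta\ell u}$ and $\theta\ell^2\to-s/v$, so the first term contributes $-(s/v)\int u\phi\,d\mu$ in the limit. By Eqs. (2) and (A1), the other two terms contribute at most $\sqrt2\,\nu|s|\,\|\phi\|$ in modulus, where $\|\cdot\|$ is the norm of $L^2(\mu)$. Hence

$$\Big|\int\Big(\phi'-\frac uv\,\phi\Big)d\mu\Big|\le\sqrt2\,\nu\,\|\phi\| .$$

By the Riesz theorem, there is a function $h$ with $\|h\|^2\le2\nu^2$ such that $\int\phi'd\mu=\int(u/v+h)\phi\,d\mu$ for all $\phi$. The distributional derivative of $\mu$ is thus a finite measure, so $\mu$ has a density $f$. This density satisfies $f'=-(u/v+h)f\in L^1$ and is therefore absolutely continuous.

Letting $\phi$ tend to $u$ through smooth cutoffs gives $\int uh\,d\mu=0$. We conclude that $J=1/v+\|h\|^2\le1/v+2\nu^2$. ∎

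*Proof of Eq. (6)* – We take $\ell=L$. Since $K\ge0$ and $\mathrm{Tr}\{w_0e^K\}=d_B$, Jensen's inequality gives $\mathrm{Tr}\{w_0e^{|u|}\}\le e^2$. Moreover, $K$ exceeds $L+x$ with probability at most $e^{-x}$. Every limiting law $\mu$ is therefore supported in an interval of unit length.

We may assume that the lower limit in Eq. (6) is finite, and pass to a subsequence that realizes it and along which the law of $u$ converges. If $\nu=\infty$, Eq. (8) and $v\le1/4$ give the claim.

Otherwise, Eq. (7) applies along a further subsequence. By Appendix C, we have $v=v_\kappa$ for a unique $\kappa$, and $J/2\ge T_\kappa$. The second inequality of Eq. (7) then gives $\nu\ge\nu_\kappa$. The first bounds the lower limit by $1/(2v_\kappa)=\Phi(\nu_\kappa)\ge\Phi(\nu)$.

To prove optimality, choose $\kappa$ such that $\nu_\kappa=\nu$. Appendix D constructs processes with $\epsilon_0=0$, $f=\psi_\kappa^2$ and

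$$\limsup L^2(\sigma_A+\epsilon_t)/s^2\le T_\kappa=\Phi(\nu)+\nu^2 .$$

By Eq. (7), the lower limits of $L^2\sigma_A/s^2$ and $L^2\epsilon_t/s^2$ are at least $\Phi(\nu)$ and $\nu^2$, respectively. Both quantities must therefore converge to these values. ∎

Equation (6) is strictly stronger than Eq. (3) for every finite $\nu$. It reduces to Eq. (3) only as $\nu\to\infty$, where optimality shows that no improvement is possible.

## V. General consequences of Eqs. (6) and (7)

### A. The sharp correction to Landauer's bound

Wirtinger's inequality gives $\Phi(\nu_\kappa)+\nu_\kappa^2=T_\kappa\ge2\pi^2$, with equality at $\kappa=0$. Combining this with Eq. (6) and the triangle inequality, we obtain for any initial state of $B$

$$\sqrt{\sigma_A+\epsilon_t}+\sqrt{\epsilon_0}\ge\big(\sqrt2\,\pi-o(1)\big)\frac{|s|}{L}. \tag{9}$$

For a source that starts at equilibrium, this becomes

$$\Delta S_A+\beta\Delta E_B\ge\big(2\pi^2-o(1)\big)\frac{\Delta S_A^2}{\log^2d_B}. \tag{10}$$

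The constant is attained for every pair of full-rank states of $A$ with different entropies. For the erasure of one bit with $n$ qubits, Eq. (10) gives $2\pi^2/n^2$. The protocol of Ref. [10] is therefore asymptotically optimal among all reservoirs and all unitaries.

Equality in Eq. (10) requires $J=4\pi^2$. Up to a translation, this forces $f=2\cos^2\pi u$, whose variance is $(\pi^2-6)/(12\pi^2)$. Both inequalities of Eq. (7) are then saturated, so every optimal process satisfies

$$\frac{-\beta W_B}{\sigma_0}\to1-\frac3{\pi^2-6}\simeq0.22 .$$

A universal fraction of what is conventionally counted as dissipation is thus work stored in the source.

### B. Beyond the heat capacity

For an initially thermal source, adding the two inequalities of Eq. (7) gives $\liminf\ell^2\sigma_0\ge s^2J/2$. The heat capacity $v\ell^2$ of the known bound is replaced by $\ell^2/J$. By the Cramér–Rao inequality, this is strictly smaller unless the energy fluctuations are Gaussian.

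If $\mu$ has no density of finite Fisher information, then $\ell^2\sigma_0\to\infty$. This covers the two sharp peaks of a first-order transition. It accounts for the observation of Ref. [10] that a large heat capacity does not guarantee a small dissipation.

### C. The size of system $A$

The proof of Eq. (6) only uses $\mathcal V_0+\mathcal V_t=o(L)$, so it also holds when $\log d_A=o(\sqrt L)$.

Some restriction on $A$ is necessary, as the following example in the spirit of Ref. [7] shows. Let $H_B$ have a single excited energy, with the ground state half populated, so that $C\simeq L^2/4$. Swapping $B$ with a copy of itself at a slightly different temperature gives $\nu=0$ and $\sigma_A\simeq2s^2/L^2$.

## VI. The cost of an ideal heat source

Reference [2] calls a source of heat ideal if it remains in a thermal state. We require this only at the initial and final times, that is, $\epsilon_0=\epsilon_t=0$. Since $\Phi(0)=\infty$, such a source cannot reach the scaling $1/L^2$. Appendix E proves that

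$$\sigma_A\ge\big(8-o(1)\big)\,\Delta S_A^2\,\frac{\log\log d_B}{\log^2d_B}. \tag{11}$$

Neither the scaling nor the constant can be improved. Appendix F gives a source of $n$ qubits that erases a bit with vanishing error, ends exactly in a thermal state, and produces $\sigma_A=(8+o(1))\log n/n^2$.

Allowing the source to receive a work of order $1/(\beta n^2)$ therefore lowers the total dissipation $\sigma_0$ by a factor that diverges as $\log n$.

## VII. Conclusion and outlook

We have replaced the zero on the right-hand side of the autonomous second law by its optimal finite-size value. This value depends on the non-thermal energy of the source through a single function $\Phi$. It yields the sharp constant in Landauer's principle, and ideal heat sources are shown to pay an additional logarithmic factor.

Equation (4) holds at every size. The sharp constants are asymptotic, and we have not determined their rate of convergence. The optimality of Eq. (11) is established for erasure, with a source that is thermal at the two endpoints. The optimal processes also use engineered spectra and non-local couplings. For locally interacting sources, Eq. (7) reduces the lower bound to computing the Fisher information of the energy distribution, which would be interesting to do at a critical point.

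## Appendix A: Elementary inequalities

Let $P$ and $R$ be probability distributions with finite relative entropy $D=D(P\|R)$. The standard inequality $x\log x-x+1\ge3(x-1)^2/(2x+4)$ gives $\sum(P-R)^2/(P+2R)\le2D/3$. By the Cauchy–Schwarz inequality, for any real function $F$,

$$|\mathbb E_PF-\mathbb E_RF|\le\sqrt{\tfrac23D\,\big(\mathbb E_PF^2+2\,\mathbb E_RF^2\big)}. \tag{A1}$$

By data processing, the same bound holds for an observable and two quantum states.

Next, let $z=\log(P/R)$ and $\chi(z)=z+e^{-z}-1$. We have $\chi\ge z^2/(2+|z|)$, which for $z>0$ is equivalent to $\tanh(z/2)\le z/2$. Therefore

$$|z|\le\chi+\sqrt{2\chi},\qquad \mathbb E_P\,\chi\le D. \tag{A2}$$

In particular $\mathbb E_P|z|\le\eta(D)$, an inequality due to Barron [17].

For two states $\rho=\sum_ke^{-a_k}|k\rangle\langle k|$ and $\tau=\sum_me^{-b_m}|m\rangle\langle m|$, the Nussbaum–Szkoła distributions [18] are

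$$P_{km}=e^{-a_k}|\langle k|m\rangle|^2,\qquad R_{km}=e^{-b_m}|\langle k|m\rangle|^2 .$$

They satisfy $z=b-a$ and $D(P\|R)=D(\rho\|\tau)$. Since $|G(a)-G(b)|\le\|G'\|_\infty|z|$, we obtain

$$\big|\mathrm{Tr}\{\rho\,G(-\log\rho)\}-\mathrm{Tr}\{\rho\,G(-\log\tau)\}\big|\le\|G'\|_\infty\,\eta\big(D(\rho\|\tau)\big). \tag{A3}$$

Finally, the surprisal $a$ of a state in dimension $d$ satisfies $\mathbb E\,e^a\le d$. Hence

$$\Pr(a>\log d+x)\le e^{-x}, \tag{A4}$$

and the variance of $a$ is $O(1+\log^2d)$.

## Appendix B: Variation of the effective temperature

We prove Eq. (8), assuming only that $\mathrm{Tr}\{w_0e^{|u|}\}$ is bounded and that $\sigma_A=o(\ell^{-3/2})$.

Let $\Psi(r)=\log\mathrm{Tr}\{w_0^{1-r}\}$ be the cumulant generating function of $K$. Then $w_t=w_0e^{\theta K-\Psi(\theta)}$, and

$$\int_0^\theta\Psi''(r)\,dr=-\beta Q_B=\sigma_A-\Delta S_A,\qquad\int_0^\theta r\,\Psi''(r)\,dr=D(w_t\|w_0). \tag{B1}$$

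For $|r|\le1/(2\ell)$, the density of the tilted law with respect to $w_0$ is at most $e^{|u|/2}$. Its third cumulant is therefore $\Psi'''(r)=O(\ell^3)$.

By Eq. (B1), the measure $\Psi''dr$ between $0$ and $\theta$ has a mass $m\to|s|$ and a first absolute moment at most $\sigma_A$. By Markov's inequality, at least half of this mass lies in $|r|\le2\sigma_A/m$. At some point of that range we thus have $\Psi''\ge m^2/(4\sigma_A)\gg\ell^{3/2}$.

The interval $|r|\le\ell^{-3/2}$ contains this point, and $\Psi''$ varies on it by only $O(\ell^{3/2})$. Hence $\Psi''=(1+o(1))C$ throughout the interval, with $C\ell^{-3/2}\to\infty$. Since $m$ is bounded, $\theta$ must lie in the interval. Equation (B1) then gives Eq. (8).

## Appendix C: Properties of the function $\Phi$

The ground-state energy $\lambda(\kappa)=T_\kappa+\kappa v_\kappa$ is non-degenerate and analytic in $\kappa$, and $\psi_\kappa$ is even. Perturbation theory gives $\lambda'=v_\kappa$ and $dv_\kappa/d\kappa<0$, and therefore $dT_\kappa/dv_\kappa=-\kappa$.

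Trial functions localized at the center or at an edge show that $\lambda/\kappa\to0$ as $\kappa\to+\infty$, and $\lambda/\kappa\to1/4$ as $\kappa\to-\infty$. Thus $v_\kappa$ takes each value in $(0,1/4)$ exactly once.

*Minimal Fisher information.* Let $f$ be a continuous density supported in $[-\frac12,\frac12]$, with variance $v_\kappa$ and finite $J$. Then $\sqrt f$ is an admissible trial function, with $2\int(\sqrt f)'^2=J/2$.

For $\kappa\le0$, we have $\int u^2f\ge v_\kappa$, and the variational principle gives $\lambda\le J/2+\kappa v_\kappa$.

For $\kappa>0$, we use instead the symmetric decreasing rearrangement of $\sqrt f$. Rearrangement does not increase the Dirichlet integral, and it makes the second moment about $0$ at most $v_\kappa$ [19]. We obtain the same inequality. In both cases, $J/2\ge T_\kappa$.

*Monotonicity.* We have $d\nu_\kappa^2/dv_\kappa=1/(2v_\kappa^2)-\kappa$, which is positive for $\kappa\le0$.

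For $\kappa>0$, let $\varphi$ be the Gaussian ground state on the whole line. It has energy $\sqrt{2\kappa}<\lambda$ and variance $1/\sqrt{2\kappa}$. The Wronskian $\psi_\kappa'\varphi-\psi_\kappa\varphi'$ vanishes at $0$ and has derivative $-\frac12(\lambda-\sqrt{2\kappa})\psi_\kappa\varphi<0$. Hence $\psi_\kappa/\varphi$ decreases with $|u|$, so that $v_\kappa<1/\sqrt{2\kappa}$. The derivative of $\nu_\kappa^2$ is again positive.

*Limits.* The Cramér–Rao and arithmetic–geometric mean inequalities give $0\le\nu_\kappa^2\le\lambda-\sqrt{2\kappa}$ for $\kappa>0$. A cut-off Gaussian trial function shows that the upper bound vanishes as $\kappa\to+\infty$.

As $\kappa\to-\infty$, the weight concentrates at the edges. Since $\psi_\kappa(u)^2\le(\frac12-|u|)T_\kappa/2$, this forces $T_\kappa\to\infty$. Thus $\nu_\kappa$ covers $(0,\infty)$, and $\Phi$ has the stated properties.

## Appendix D: Processes saturating the bound

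*The source.* In this appendix, $f(u)=\psi_\kappa(u-\frac12)^2$ on $[0,1]$ and $f=0$ elsewhere. The derivative $f'$ is Lipschitz on $\mathbb R$. On $[0,1]$, $f$ is of order $\min(u,1-u)^2$ and $f'=O(\sqrt f)$. We define

$$N(x)=\frac1\Lambda\int_{-\infty}^xe^yf(y/\Lambda)\,dy .$$

Since $N(\Lambda)$ is continuous in $\Lambda$ and of order $e^\Lambda/\Lambda^3$, we can choose $\Lambda$ such that $N(\Lambda)=d_B$. Then $\Lambda/L\to1$.

We let $\beta H_B$ have the eigenvalues $x_j\in(0,\Lambda]$ defined by $N(x_j)=j$, for $j=1,\dots,d_B$. The source starts in $w_0$, whose partition function we denote by $Z$.

*The unitary.* Let $a_k$ and $b_k$ be the numbers $x_j-\log p_i$ and $x_j-\log q_i$, each sorted in increasing order. We choose $U$ to map the $k$-th eigenvector of $p\otimes w_0$ to the $k$-th eigenvector of $q\otimes w_0$. It is generated by the time-independent coupling $V=(i/t)\log U-H_A-H_B$.

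The differences $z_k=b_k-a_k$ satisfy $|z_k|\le\max_i|\log(p_i/q_i)|$. Since $\sum_k e^{-a_k}=\sum_k e^{-b_k}=Z$,

$$D(\rho_{AB}(t)\|q\otimes w_0)=\frac1Z\sum_ke^{-a_k}\chi(z_k). \tag{D1}$$

*Bulk levels.* Consider $\Lambda^{1/4}\le x\le\Lambda-\Lambda^{1/4}$. We evaluate $f$ and $f'$ at $x/\Lambda$, and set $\xi=1/(\Lambda\sqrt f)=O(\Lambda^{-1/4})$. Note that $f'/(\Lambda f)=O(\xi)$.

The number of $a_k$ not exceeding $x$ is $N_p(x)=\sum_i\lfloor N(x+\log p_i)\rfloor$. A Taylor expansion of $f$ under the integral gives

$$N_p(x)=\frac{e^xf}{\Lambda}\Big[1-(1+S[p])\frac{f'}{\Lambda f}+O(\xi^2)\Big]. \tag{D2}$$

The rounding errors are $O(1)$ and have been absorbed in the remainder. The same formula holds for $q$.

Both $N_p(a_k)$ and $N_q(b_k)$ equal $k+O(1)$. Equating their logarithms, with $x=a_k$, gives $z_k=(s-z_k)f'/(\Lambda f)+O(\xi^2)$. Hence

$$\chi(z_k)=\frac{s^2f'^2}{2\Lambda^2f^2}+O(\xi^3).$$

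Integrating Eq. (D2) by parts shows that the levels $a_k$ in $(x,x+1]$ carry a weight $\sum e^{-a_k}=(1+O(\xi))f/\Lambda$. Across this interval, $f'/(\Lambda f)$ varies by $O(\xi^2)$. The interval therefore contributes $\Lambda^{-3}[s^2f'^2/(2f)+O(\xi)]$ to the sum in Eq. (D1).

The function $f'^2/f=4\psi_\kappa'^2$ is continuous. Adding the intervals gives a Riemann sum, equal to $(T_\kappa+o(1))s^2/\Lambda^2$.

*Edge levels.* The remaining terms come from levels $x_j$ within $O(\Lambda^{1/4})$ of $0$ or $\Lambda$. Comparing $\sum e^{-x_j}$ with $\int e^{-x}dN$ bounds their weight by $O(\Lambda^{-9/4})$. Since $\chi(z_k)$ is bounded, they are negligible.

These weight estimates also show that $Z\to1$ and that the law of $K/L$ converges to $f$. Finally, by Eq. (2),

$$\sigma_A+\epsilon_t+D(\rho_A(t)\|q)=D(\rho_{AB}(t)\|q\otimes w_0)=\big(T_\kappa+o(1)\big)\frac{s^2}{L^2}.$$

This gives the estimate used in Section IV, and shows that $\rho_A(t)\to q$.

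## Appendix E: Lower bound for an ideal heat source

Here $\rho_B(0)=w_0$ and $\rho_B(t)=w_t$. We may assume that $\sigma_A\le8s^2\log L/L^2$, since otherwise there is nothing to prove. Equation (8) then holds with $\ell=L$. It shows that $C$ is at least of order $L^2/\log L$, and that $\theta=O(\log L/L^2)$. It remains to prove

$$C\le\big(1+o(1)\big)\frac{L^2}{16\log L}. \tag{E1}$$

We write $S=S_B(0)=\Psi'(0)$ and $\Psi_t(r)=\log\mathrm{Tr}\{w_t^{1-r}\}$, and consider $|r|\le r_*=(\log L)^{3/2}/L$. All estimates below are uniform in $r$.

*Effect of the temperature change.* The state proportional to $w_0^{1-r}$ has surprisal $(1-r)K+\Psi(r)$. Its entropy is at most $L$, and its surprisal variance is $O(L^2)$ by Eq. (A4). It follows that $0\le\Psi'\le2L$ and $\Psi''=O(L^2)$ for $|r|\le1/2$.

Expanding the identity $\Psi_t(r)=\Psi(r+\theta(1-r))-(1-r)\Psi(\theta)$ in $\theta$, we obtain

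$$\Psi_t(r)-\Psi(r)=(1-r)\,\theta\,[\Psi'(r)-S]+O(\log^2L/L^2)=o(1). \tag{E2}$$

*Effect of unitarity.* We define

$$M=e^{\Psi(r)},\qquad\Gamma=e^{L\max(r,0)},\qquad\delta(r)=I_{AB}\,\Gamma/M .$$

We claim that, whenever $\delta(r)\le1$,

$$\Psi_t(r)-\Psi(r)=-r\,\Delta S_A+O\big(r^2+|r|\sqrt\delta\,\log^2L+L^{-3}\big). \tag{E3}$$

To see this, take the distributions $P$ and $R$ of Appendix A for $\rho=\rho_{AB}(t)$ and $\tau=\rho_A(t)\otimes w_t$, so that $D=I_{AB}$. We write $b=y+x$, where $y$ and $x$ are the final surprisals of $A$ and $B$. Each of them has the same law under $P$ as under $R$.

Conservation of the spectrum gives

$$\mathbb E_Pe^{ra}=M\,e^{rS_A(0)+O(r^2)},\qquad\mathbb E_Re^{rb}=e^{\Psi_t(r)+rS_A(t)+O(r^2)} .$$

By Eq. (E2), both quantities, as well as $\mathbb E\,e^{rx}$, equal $(1+o(1))M$. We compare them through $\mathbb E_Pe^{rb}$.

We first discard the events $y>\log^2L$ and $x>L+\log^2L$, and also $a>L+\log^2L$ in averages that involve $a$. By Eq. (A4), they have probability $O(e^{-\log^2L})$. The second moments of $e^{ra}$, $e^{rb}$ and $e^{rx}$ are $e^{O(r_*L)}$, and $M\ge e^{-r_*L}$. By the Cauchy–Schwarz inequality, the discarded contributions are $O(ML^{-3})$.

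On the remaining event, $e^{ra}$, $e^{rb}$ and $e^{rx}$ are at most $2\Gamma$, and $e^{ry}-1=O(|r|\log^2L)$. Using $|e^{ra}-e^{rb}|\le|r||z|(e^{ra}+e^{rb})$ and Eq. (A2), we find

$$\mathbb E_Pe^{ra}-\mathbb E_Pe^{rb}=O\big(|r|\,[\,I_{AB}\Gamma+\sqrt{I_{AB}\Gamma M}\,]+ML^{-3}\big).$$

Since $x$ has the same law under $P$ and $R$, Eq. (A1) gives

$$\mathbb E_Pe^{rb}-\mathbb E_Re^{rb}=(\mathbb E_P-\mathbb E_R)\big[(e^{ry}-1)e^{rx}\big]=O\big(|r|\log^2L\,\sqrt{I_{AB}\Gamma M}+ML^{-3}\big).$$

Adding these two estimates, dividing by $M$ and taking logarithms proves Eq. (E3).

*The Gaussian must fit in the spectrum.* Fix $c\in(0,2)$. Wherever $\delta(r)\le L^{-c}$, Eqs. (8), (E2) and (E3) give

$$\Psi'(r)-S=\big(1+o(1)\big)Cr+O(\log^2L). \tag{E4}$$

We have $\delta(0)=I_{AB}<L^{-c}$ for large $L$. However, Eq. (E4) cannot hold at $r=\pm r_*$, because $Cr_*\gg L$ while $0\le\Psi'\le2L$. On each side of $0$, there is thus a first point at which $\delta(r)=L^{-c}$.

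Integrating Eq. (E4) up to such a point gives $\Psi(r)\ge rS+(1-o(1))Cr^2/2-o(1)$. For the positive point, we deduce

$$\big(2-c-o(1)\big)\log L\le\log\frac{\delta(r)}{I_{AB}}=rL-\Psi(r)\le\big(1+o(1)\big)\frac{(L-S)^2}{2C}+o(1).$$

The negative point gives the same bound with $S$ in place of $L-S$. One of these two numbers is at most $L/2$. Letting $c\to0$ proves Eq. (E1), and Eq. (11) follows from Eqs. (1) and (8).

## Appendix F: Optimal erasure with an ideal heat source

*The source.* Let $A$ be a maximally mixed qubit and let $d_B=2^n$. As in Ref. [10], $B$ has a ground state $|g\rangle$ and shells $k=0,\dots,n-1$ of degeneracy $2^{n-1-k}$, shell $0$ being the highest in energy.

We fix $\zeta>0$ and set $\theta=16(1+\zeta)\log n/(n^2\log2)$. The Boltzmann factors $\omega=e^{-\beta E}$ are defined by

$$\omega_0=2^{-n/2},\qquad\omega_{k+1}=2\omega_k^{1-\theta}-\omega_0,\qquad\omega_g-\omega_g^{1-\theta}=\omega_{n-1}^{1-\theta}-\omega_0 ,$$

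with $\omega_g>1$. Initially, each joint basis state has the unnormalized weight $\omega/2$.

*The unitary.* We first apply a permutation of the joint basis:

- for $k\le n-2$, the joint states of shell $k+1$ are sent to $|0\rangle\otimes(\text{shell }k)$;
- the $2^n$ joint states of shell $0$ fill $|1\rangle\otimes(\text{all shells})$ and $|0\rangle\otimes(\text{shell }n-1)$;
- the states $|0,g\rangle$ and $|1,g\rangle$ are left in place.

We then rotate $|1,g\rangle$ with the single state $|0\rangle\otimes(\text{shell }n-1)$, so as to transfer the weight $\omega_g-\omega_g^{1-\theta}$. We check below that this is possible. The two states differ in both factors, so the rotation creates no coherence in either marginal.

By construction, every state of $B$ ends with the weight $\omega^{1-\theta}$. The final state of $B$ is thus exactly thermal, at inverse temperature $(1-\theta)\beta$.

*The shell populations.* Let $\alpha=\omega_0^{-\theta}-1$, which is of order $\log n/n$. Let $m_k=2^{-k}\omega_k/\omega_0$ be the population of shell $k$ relative to shell $0$.

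The recursion is an increasing map and $\omega_1=(1+2\alpha)\omega_0$, so the sequence $\omega_k$ increases. It follows that $\omega_{k+1}\le2(1+\alpha)\omega_k$, and hence that $|\log\omega_k|\le L$ for large $n$.

Set $k_0=\lceil3\log_2n\rceil$. For $k<k_0$ we have $\omega_k<1$, so $\omega_k-\omega_0$ at least doubles at each step. This gives $m_{k_0}\ge\alpha$.

For $k\ge k_0$, we then have $\omega_0/\omega_k=O(n^{-2})$, so that $m_{k+1}/m_k=\omega_k^{-\theta}(1+O(n^{-2}))$. These bounds imply $\log m_k=O(\log n)$, that is, $\log\omega_k=(k-n/2)\log2+O(\log n)$. Inserting this expression in the ratio $m_{k+1}/m_k$ gives

$$m_k=\big(1+o(1)\big)\,m_{k_0}\exp\Big[\frac{\theta\log2}2\,k(n-k)\Big],\qquad k_0\le k\le n-1 .$$

Summing over $|k-n/2|\le n/\sqrt{\log n}$ shows that $\sum_km_k$ is at least of order $m_{k_0}\,n^{3+2\zeta}/\sqrt{\log n}$.

The function $\omega-\omega^{1-\theta}$ increases on $[1,\infty)$, and $1-\omega_{n-1}^{-\theta}$ is of order $\log n/n$. The equation for $\omega_g$ therefore gives $1<\omega_g/\omega_{n-1}=O(n/\log n)$. In particular, the weight transferred by the rotation is $o(\omega_g)$. This is below the allowed maximum $(\omega_g-\omega_0)/2$.

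*The entropy production.* The weight left in state $|1\rangle$ of $A$ comes only from shell $0$ and from $|g\rangle$. Their relative populations are $1\le m_{k_0}/\alpha$ and $m_{n-1}\omega_g/\omega_{n-1}$, and both are $O(m_{k_0}n/\log n)$. The erasure error is therefore $O(n^{-2-2\zeta})$. It follows that $\Delta S_A\to-\log2$ and that $I_{AB}\le2S_A(t)=o(n^{-2})$.

The spectrum of $K$ has width $O(L)$ and $\theta L\to0$, so $\Psi''$ is constant on $[0,\theta]$ up to a factor $1+o(1)$. Equations (1) and (B1) then give

$$\sigma_A=\big(1+o(1)\big)\frac{\theta\log2}2=\big(8(1+\zeta)+o(1)\big)\frac{\log n}{n^2}.$$

Letting $\zeta\to0$ slowly with $n$ saturates Eq. (11).

## References

[1] M. Esposito, K. Lindenberg and C. Van den Broeck, New J. Phys. **12**, 013013 (2010).

[2] C. Elouard and C. Lombard Latune, PRX Quantum **4**, 020309 (2023); arXiv:2207.04850.

[3] C. Sparaciari, J. Oppenheim and T. Fritz, Phys. Rev. A **96**, 052112 (2017); M. N. Bera *et al.*, Quantum **3**, 121 (2019).

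[4] T. F. F. Santos and C. Latune, arXiv:2601.01272.

[5] P. Strasberg, M. García Díaz and A. Riera-Campeny, arXiv:2012.03262.

[6] T. Nishiyama and Y. Hasegawa, arXiv:2602.01669.

[7] D. Reeb and M. M. Wolf, New J. Phys. **16**, 103011 (2014).

[8] D. Reeb and M. M. Wolf, IEEE Trans. Inf. Theory **61**, 1458 (2015).

[9] J. G. Richens, Á. M. Alhambra and L. Masanes, arXiv:1702.03357.

[10] P. Lipka-Bartosik and M. Perarnau-Llobet, arXiv:2411.00944.

[11] M. H. Mohammady, M. Mohseni and Y. Omar, arXiv:1510.02062.

[12] R. Uzdin and S. Rahav, Phys. Rev. X **8**, 021064 (2018).

[13] P. Boes, N. H. Y. Ng and H. Wilming, PRX Quantum **3**, 010325 (2022).

[14] C. Stein, Proc. Sixth Berkeley Symp. Math. Statist. Probab. **2**, 583 (1972).

[15] W. Górecki, R. Demkowicz-Dobrzański, H. M. Wiseman and D. W. Berry, Phys. Rev. Lett. **124**, 030501 (2020).

[16] W. van Dam and P. Hayden, arXiv:quant-ph/0201041.

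[17] A. R. Barron, Ann. Probab. **14**, 336 (1986).

[18] M. Nussbaum and A. Szkoła, Ann. Statist. **37**, 1040 (2009).

[19] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorem 3.4 and Lemma 7.17.
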